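\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\def\kk{\Bbbk}\def\m{\mathfrak m}\def\n{\mathfrak n}\def\O{\mathcal O}
\def\PP{\mathbb P}\def\HH{\mathbb H}\def\D{\mathcal D}\def\G{\mathcal G}
\def\uom{\underline{\omega}_X^\bullet}\def\uOm{\underline{\Omega}_X^0}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\chara}{char}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
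\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{setup}[theorem]{Set up}

\begin{document}

\title[Free summands and the $h$-vector]{Free summands, Serre's conditions and the $h$-vector of graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a standard graded algebra satisfying Serre's condition $(S_r)$. Suppose that $R$ is Du Bois in codimension $r-2$ in characteristic $0$, or that a linear system of parameters generates a Frobenius closed ideal in characteristic $p$. We prove that the generators of $R$ of degree less than $r$ over a suitable Noether normalization span a free direct summand. Hence $h_0,\dots,h_r\ge0$, which answers a question of Dao, Ma and Varbaro. If $R$ is not Cohen-Macaulay, we obtain the sharp bounds $h_r\ge r+1$ and $e(R)\ge r(r+3)/2$. We show that the codimension $r-2$ cannot be lowered, and that in every positive characteristic it is not enough for $\Proj R$ to be $F$-injective, or even strongly $F$-regular.
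\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded algebra of dimension $d$ over a field $\kk$, and suppose that $R$ satisfies Serre's condition $(S_r)$ without being Cohen-Macaulay. How small can its multiplicity $e(R)$ be? Huneke \cite{Hu} proved that $e(R)\ge r+1$, and the nonreduced rings of \cite[Remark 2.13]{DMV} attain this value. We will see that a mild assumption on the singularities raises the minimum to $r(r+3)/2$.

The explanation lies in the $h$-vector $(h_0,\dots,h_s)$ of $R$, which is defined by
\[\sum_{i\ge0}(\dim_\kk R_i)z^i=\frac{h_0+h_1z+\dots+h_sz^s}{(1-z)^d}.\]
We put $h_i=0$ for $i>s$, and $c_r=h_r+h_{r+1}+\cdots=e(R)-\sum_{i<r}h_i$. The following result was proved for Stanley-Reisner rings by Murai and Terai \cite{MT}, and in the stated form by Dao, Ma and Varbaro.

\begin{theorem*}[{\cite[Theorem 1.2]{DMV}}]
Let $R$ satisfy $(S_r)$. Suppose that $\Proj R$ is Du Bois if $\chara\kk=0$, and that $R$ is $F$-pure if $\chara\kk>0$. Then $h_0,\dots,h_r$ and $c_r$ are nonnegative. If $R$ is not Cohen-Macaulay, then $h_0,\dots,h_r$ are positive and $\reg R\ge r$.
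\end{theorem*}

That paper leaves two problems about the hypotheses, in its Question 6.1 and at the start of its Section 4. It settles the first one for $r=2$.

\begin{question}\label{ques}
\begin{enumerate}[(a)]
\item In characteristic $0$, is it enough that $R$ be Du Bois in codimension $r-2$?
\item In characteristic $p$, is it enough that $\Proj R$ be $F$-injective?
\end{enumerate}
\end{question}

The answers are yes and no, respectively. Our main theorem also strengthens the conclusion. Recall that an \emph{$M$-vector} is an initial segment of the Hilbert function of a standard graded algebra.

\begin{theorem}\label{main}
Let $r\ge2$ and let $R$ be a standard graded $\kk$-algebra satisfying $(S_r)$. Assume one of the following:
\begin{enumerate}
\item $\chara\kk=0$ and $\Proj R$ is Du Bois in codimension $r-2$.
\item $\chara\kk=p>0$ and, possibly after extending $\kk$, some linear system of parameters of $R$ generates a Frobenius closed ideal.
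\end{enumerate}
Then $(h_0,\dots,h_r)$ is an $M$-vector and $c_r\ge0$. If $R$ is not Cohen-Macaulay, then
\[h_i\ge i+1\ \text{ for }0\le i\le r,\qquad c_r\ge r,\qquad \reg R\ge r.\]
\end{theorem}

Hypothesis (2) holds if $R$ is $F$-pure. By \cite[Theorem 1.1]{Ma} it also holds if $R$ is $F$-injective and $\Proj R$ is Cohen-Macaulay. (In both cases, pass to $\overline\kk$ if $\kk$ is finite.) Adding up the inequalities gives the bound announced above.

\begin{corollary}\label{mult}
Under the hypotheses of Theorem \ref{main}, if $e(R)<r(r+3)/2$, then $R$ is Cohen-Macaulay.
\end{corollary}

Our second theorem shows that the inequalities and the codimension in (1) are optimal, and it answers Question \ref{ques}(b). Note that Stanley-Reisner rings are Du Bois in characteristic $0$ and $F$-pure in characteristic $p$.

\begin{theorem}\label{sharp}
Let $\kk$ be algebraically closed.
\begin{enumerate}[(a)]
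\item For $r\ge2$, every $M$-vector $(h_0,\dots,h_r)$ with $h_r\ge r+1$ begins the $h$-vector of a Stanley-Reisner ring that is $(S_r)$ and not Cohen-Macaulay. One such ring has regularity $r$ and $h$-vector $(1,2,\dots,r+1,-1)$.
\item For $3\le r<d$ there is a $d$-dimensional standard graded domain $R$ satisfying $(S_{d-1})$, with $\Proj R$ regular in codimension $r-3$, such that $h_r=-1$ and $\reg R=r-1$.
\item If $\chara\kk=p>0$, then for every $r\gg0$ there is a standard graded domain $R$ satisfying $(S_r)$, with $\Proj R$ strongly $F$-regular, such that $h_r=-1$ and $\reg R=r-1$. If $p=2$, one can take $\Proj R$ smooth and any $r\ge5$.
\end{enumerate}
\end{theorem}

The method of \cite{MT,DMV} is to bound the regularity of the modules $\Ext^i_S(R,\omega_S)$, where $S$ is a polynomial ring mapping onto $R$. We use a different condition, called $(FS_r)$ below: over a linear Noether normalization, $R$ is the direct sum of a free module and a module generated in degrees at least $r$. Section \ref{prelim} derives all the numerical statements from it. As in \cite{Hu}, Cohen-Macaulayness comes from the syzygy theorem of Evans and Griffith. We establish $(FS_r)$ in Sections \ref{zero} (characteristic $0$) and \ref{prime} (characteristic $p$). Section \ref{apps} contains the proof of Theorem \ref{main} and of Theorem \ref{sharp}(a),(b). Section \ref{further} proves Theorem \ref{sharp}(c), using a fivefold of Totaro \cite{To} when $p=2$, and states what remains open.

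\section{Preliminaries}\label{prelim}

\begin{setup}
We keep the following notation.
\begin{enumerate}[(i)]
\item $S=\kk[x_1,\dots,x_n]$ is standard graded, $R=S/I$ has dimension $d$ and irrelevant ideal $\m$, and $X=\Proj R$.
\item $r\ge2$ is an integer.
\item Given a linear system of parameters $l_1,\dots,l_d$ of $R$, we put $A=\kk[l_1,\dots,l_d]$, $\n=A_+$ and $\overline R=R/\n R$.
\item A finitely generated module $M$ over a polynomial ring is $(S_k)$ if $\depth M_{\mathfrak q}\ge\min\{k,\height\mathfrak q\}$ for all primes $\mathfrak q$. Equivalently, $M$ is a $k$-th syzygy.
\end{enumerate}
\end{setup}

If the ring $R$ is $(S_r)$, it is equidimensional \cite[Remark 2.4.1]{Ha}, and therefore it is $(S_r)$ as an $A$-module. An equidimensional $R$ is $(S_r)$ if and only if
\begin{equation}\label{dimext}
\dim\Ext_S^{n-i}(R,S)\le i-r\quad\text{for all }i<d,
\end{equation}
see \cite[Proposition 2.11]{DMV}. We need three classical results.

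\begin{theorem}\label{classical}
Let $B$ be a standard graded $\kk$-algebra with $\dim_\kk B_i\le i$.
\begin{enumerate}
\item \textup{(Macaulay, \cite[4.2.10]{BH})} We have $\dim_\kk B_{i+1}\le\dim_\kk B_i$.
\item \textup{(Green, \cite[4.2.12]{BH})} If $\kk$ is infinite, then $B_i=yB_{i-1}$ for a general $y\in B_1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Evans-Griffith \cite{EG}]\label{syz}
A finitely generated graded $(S_k)$ module of rank less than $k$ over a polynomial ring over a field is free.
\end{theorem}

\begin{definition}
We say that $R$ satisfies $(FS_r)$ with respect to $l_1,\dots,l_d$ if $R=F\oplus E$ as graded $A$-modules, where $F$ is free and generated in degrees $<r$, and $E$ is generated in degrees $\ge r$.
\end{definition}

This property is preserved by field extensions, and it holds for Cohen-Macaulay rings. To verify it we use the map
\[\theta\colon\overline R\to H^d_\m(R)(-d),\qquad x\mapsto\left[\frac{x}{l_1\cdots l_d}\right].\]
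Its kernel is the limit closure of $\n R$ modulo $\n R$. The idea of relating such closures of parameter ideals to Kodaira vanishing goes back to Huneke and Smith \cite{HS}.

\begin{lemma}\label{criterion}
If $\theta$ is injective in degrees $<r$, then $R$ satisfies $(FS_r)$.
\end{lemma}

\begin{proof}
We have $H^d_\m(R)=R\otimes_AH^d_\n(A)$, and $H^d_\n(A)(-d)$ is the graded $\kk$-dual of $A$. So the graded dual of $\theta$ is the reduction map $\Hom_A(R,A)\to\Hom_\kk(\overline R,\kk)$. Thus for $j<r$ every functional on $\overline R_j$ lifts to a graded map $R\to A(-j)$. Lifting a homogeneous basis of $\overline R_{<r}$ and its dual basis gives maps $F\to R\to F$, with $F$ free. The composite is the identity modulo $\n$, hence an automorphism. Take $E=\ker(R\to F)$.
\end{proof}

\begin{theorem}\label{numerical}
Suppose that $R$ satisfies $(S_r)$ and $(FS_r)$. Then:
\begin{enumerate}
\item $h_i=\dim_\kk\overline R_i$ for $i\le r$, and $c_r=\rank_AE$.
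\item If $c_r<r$ or $\reg R<r$, then $R$ is Cohen-Macaulay.
\item If $h_i\le i$ for some $i\le r$, then $R$ is Cohen-Macaulay.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Multiply the Hilbert series of $F$ and $E$ by $(1-z)^d$. The first becomes $\sum_{i<r}(\dim\overline R_i)z^i$. The second is divisible by $z^r$, and the coefficient of $z^r$ is $\dim E_r=\dim\overline R_r$. Evaluating the second at $z=1$ gives $c_r=\rank E$.

(2) The summand $E$ is $(S_r)$, so it is free if $c_r<r$. If $\reg R<r$, then $R$ is generated over $A$ in degrees $<r$, so $E=0$.

(3) We may assume that $\kk$ is infinite. By (1) and Theorem \ref{classical} we have $h_r\le r$, and there is $y\in R_1$ with $\overline R_r=y\overline R_{r-1}$. Let $V$ be the $\kk$-span of a homogeneous basis of $F$. Let $V'\subseteq V$ be the sum of $V_{<r-1}$ and the kernel of $y\colon V_{r-1}\to\overline R_r$. Then $V'$ has codimension $h_r$ in $V$. Since $F_j=R_j$ for $j<r$ and $F_r=(\n R)_r$, we have $yV'\subseteq F$.

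Let $A'=A[Y]$ be a polynomial ring, acting on $R$ through $Y\mapsto y$. Write $M[Y]=M\otimes_AA'$ for an $A$-module $M$. There is an exact sequence of $A'$-modules
\[0\to R[Y](-1)\xrightarrow{\,Y-y\,}R[Y]\to R\to0.\]
As $\overline R/y\overline R$ vanishes in degrees $\ge r$, Nakayama's lemma shows that $F[Y]$ maps onto $R$. Setting $N=\{\xi\in R[Y]:(Y-y)\xi\in F[Y]\}$, we obtain
\[0\to N(-1)\to F[Y]\to R\to0.\]
Since $R$ is a torsion $A'$-module, $\rank N=\dim V$. If $\mathfrak q\subset A'$ is a prime in the support of $R$, the primes of $R$ over $\mathfrak q$ have height $\height\mathfrak q-1$. So $\depth R_{\mathfrak q}\ge\min\{r,\height\mathfrak q-1\}$, and it follows that $N$ is $(S_{r+1})$ over $A'$.

Now $N$ contains the free module $A'V'$, because $yV'\subseteq F$. This module is a direct summand of $R[Y]=F[Y]\oplus E[Y]$, and hence of $N$. A complement in $N$ is $(S_{r+1})$ of rank $h_r\le r$, so it is free by Theorem \ref{syz}. Thus $R$ has projective dimension one over $A'$, and $\depth R=d$.
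\end{proof}

\section{Free summands in characteristic 0}\label{zero}

The goal of this section is the following result.

\begin{proposition}\label{split0}
Suppose that $\chara\kk=0$, that $R$ is $(S_r)$, and that $X$ is Du Bois in codimension $r-2$. Then $R$ satisfies $(FS_r)$ with respect to general linear forms.
\end{proposition}

We may assume $d>r$, since otherwise $R$ is Cohen-Macaulay. The scheme $X$ is generically reduced and $(S_1)$, hence reduced. Let $\O_X\to\uOm$ be the natural map to the zeroth Du Bois complex; it is a quasi-isomorphism exactly on the Du Bois locus. Let $\uom\to\omega_X^\bullet$ be its Grothendieck dual, and put
\[\G_b=\mathcal H^{-b}(\uom),\qquad\mathcal K_b=\mathcal H^{-b}(\omega_X^\bullet).\]
We use the following facts. They are compatible with field extension, so they hold over any field of characteristic $0$.

\begin{theorem}\label{hodge}
For a reduced projective scheme $X$ in characteristic $0$:
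\begin{enumerate}
\item \textup{(\cite[Theorem 3.3]{KS})} The maps $\G_b\to\mathcal K_b$ are injective.
\item \textup{(\cite[Theorem 3.2]{Am}, \cite[Lemma 3.3]{KSS}; see \cite[Theorem 3.3]{DMV})} We have $H^a(X,\G_b(m))=0$ for all $b$ and all $a,m\ge1$.
\item \textup{(\cite[Th\'eor\`eme 4.5]{DB})} The maps $H^i(X,\O_X)\to\HH^i(X,\uOm)$ are surjective.
\end{enumerate}
\end{theorem}

The first two were combined in \cite[Proposition 6.3]{DMV} to prove a vanishing theorem in negative degrees. We will also need to control degree zero on linear sections, and the connecting maps in top cohomology.

Put $\mathcal C_b=\mathcal K_b/\G_b$. We have $\mathcal K_b=0$ for $b>d-1$. By \eqref{dimext} and the Du Bois hypothesis (used for $b=d-1$), the supports satisfy
\begin{equation}\label{supports}
\dim\G_b\le b-r\ \text{ for }b<d-1,\qquad\dim\mathcal C_b\le b-r+1\ \text{ for all }b.
\end{equation}
Choose $l_d,l_{d-1},\dots,l_1$ general, so that in this order they form a regular sequence on each of the sheaves $\O_X,\G_b,\mathcal C_b$. Set
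\[Q_t=R/(l_{t+1},\dots,l_d),\qquad X_t=\Proj Q_t,\qquad\D_t=\uOm\otimes^L_{\O_X}\O_{X_t}.\]
Thus $\dim Q_t=t$, $Q_d=R$ and $Q_0=\overline R$. The maps $\O_{X_t}\to\D_t$ are compatible with the triangles
\begin{equation}\label{triangle}
\D_t(-1)\xrightarrow{\,l_t\,}\D_t\to\D_{t-1}\xrightarrow{+1}
\end{equation}
and with the analogous triangles for $\O_{X_t}$.

\begin{lemma}\label{vanishing}
Let $1\le t\le d$.
\begin{enumerate}
\item $\HH^i(\D_t(-m))=0$ for $m\ge1$ and $i<\min\{r,t-1\}$.
\item $l_t\colon\HH^i(\D_t(-m-1))\to\HH^i(\D_t(-m))$ is surjective for $m\ge1$ and all $i$.
\item $H^i(\O_{X_t}(m))\to\HH^i(\D_t(m))$ is injective for $i\le r-2$ and all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=d-t$. By self-duality of the Koszul complex, the Grothendieck dual of $\D_t(-m)$ is $\uom\otimes^L\O_{X_t}(m+c)[-c]$. The sheaf $\G_b|_{X_t}(m+c)$ has a Koszul resolution by sums of sheaves $\G_b(m+j)$ with $0\le j\le c$. For $m\ge1$ it therefore has no higher cohomology, by Theorem \ref{hodge}(2). The hypercohomology spectral sequence degenerates and gives
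\[\HH^i(\D_t(-m))^*\cong H^0\bigl(\G_{i+c}|_{X_t}(m+c)\bigr)\qquad(m\ge1).\]
Statement (2) follows, since $l_t$ is a nonzerodivisor on $\G_{i+c}|_{X_t}$. In the range of (1) we have $i+c<d-1$, so $\dim\G_{i+c}\le i+c-r<c$ and $\G_{i+c}|_{X_t}=0$.

For (3), let $\mathcal C^\bullet$ be the cone of $\uom\to\omega_X^\bullet$. Its cohomology sheaves are the $\mathcal C_b$. By duality it suffices to show that every twist of $\mathcal C^\bullet\otimes^L\O_{X_t}$ has $\HH^{-i-c}=0$. The terms contributing to this group are $H^{b-i-c}$ of twists of $\mathcal C_b|_{X_t}$. They vanish because $\dim\mathcal C_b|_{X_t}\le b-r+1-c<b-i-c$.
\end{proof}

\begin{lemma}\label{lefschetz}
For $r\le t\le d$ and $j\le0$, the maps $H^{r-2}(\O_X(j))\to\HH^{r-2}(\D_t(j))$ and $H^{r-2}(\O_X(j))\to H^{r-2}(\O_{X_t}(j))$ are surjective.
\end{lemma}

\begin{proof}
By Lemma \ref{vanishing}(3) it is enough to treat the first map. Its target is zero for $j<0$ by Lemma \ref{vanishing}(1). For $j=0$ and $t=d$, use Theorem \ref{hodge}(3). For $r\le t<d$ we have $\HH^{r-1}(\D_{t+1}(-1))=0$ by Lemma \ref{vanishing}(1), so $\HH^{r-2}(\D_{t+1})\to\HH^{r-2}(\D_t)$ is onto.
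\end{proof}

We now pass to local cohomology. There are natural maps
\[H^{a-1}(\O_{X_t}(j))\to H^a_\m(Q_t)_j,\]
which are surjective for $a=1$ and bijective for $a\ge2$. Since $0:_{Q_t}l_t$ has finite length, we also have exact sequences
\begin{equation}\label{les}
H^a_\m(Q_t)_j\to H^a_\m(Q_{t-1})_j\xrightarrow{\,\partial_t\,}H^{a+1}_\m(Q_t)_{j-1}\qquad(a\ge0).
\end{equation}

\begin{lemma}\label{local}
If $a<\min\{r,t\}$ and $a+j<r$, then $H^a_\m(Q_t)_j=0$.
\end{lemma}

\begin{proof}
For $t=d$ this holds because $\depth R\ge r$. If $a=r-1$, then $t\ge r$ and $j\le0$, so by Lemma \ref{lefschetz} the group is a quotient of $H^{r-1}_\m(R)_j=0$. For $a\le r-2$, use descending induction on $t$: by \eqref{les} the group lies between $H^a_\m(Q_{t+1})_j$ and $H^{a+1}_\m(Q_{t+1})_{j-1}$, and both vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split0}]
Fix $j<r$ and consider the maps
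\[\partial_t\colon H^{t-1}_\m(Q_{t-1})_{j-t+1}\to H^t_\m(Q_t)_{j-t},\qquad1\le t\le d.\]
Their composite is $\theta$ in degree $j$, up to sign. Indeed, by naturality with respect to $A$-linear maps $A(-j)\to R$, it suffices to check this for $A$ itself. By Lemma \ref{criterion} we must show that the composite is injective. By \eqref{les} and Lemma \ref{local}, $\partial_t$ is injective for $t\le r$. So it remains to prove that $\partial_d\cdots\partial_r$ is injective on $H^{r-1}_\m(Q_{r-1})_u$, where $u=j-r+1\le0$.

Represent an element of the kernel by $\xi\in H^{r-2}(\O_{X_{r-1}}(u))$, and let $\bar\xi$ be the image of $\xi$ in $\HH^{r-2}(\D_{r-1}(u))$. Then $\bar\xi$ is killed by the composite of the connecting maps of \eqref{triangle}:
\[\HH^{r-2}(\D_{r-1}(u))\to\HH^{r-1}(\D_r(u-1))\to\dots\to\HH^{d-1}(\D_d(j-d)).\]
Every map after the first has a source with negative twist, so it is injective by Lemma \ref{vanishing}(2). Hence the first map kills $\bar\xi$, which therefore comes from $\HH^{r-2}(\D_r(u))$. By Lemma \ref{lefschetz}, $\bar\xi$ comes from some $\eta\in H^{r-2}(\O_X(u))$. By Lemma \ref{vanishing}(3), $\xi$ is the restriction of $\eta$. So the class of $\xi$ lies in the image of $H^{r-1}_\m(R)=0$.
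\end{proof}

\section{Free summands in positive characteristic}\label{prime}

In characteristic $p$ the argument is much shorter. Recall that the Frobenius closure $J^F$ of an ideal $J$ consists of the elements $x$ with $x^q\in J^{[q]}$ for some (equivalently, all large) $q=p^e$.

\begin{proposition}\label{splitp}
Suppose that $\chara\kk=p>0$ and that $R$ is $(S_r)$. If $\n R$ and $(\n R)^F$ agree in degrees $<r$, then $R$ satisfies $(FS_r)$ with respect to $l_1,\dots,l_d$.
\end{proposition}

\begin{proof}
Since $R$ is an $r$-th syzygy over $A$, there is a graded exact sequence
\[0\to R\to P_1\to\dots\to P_r\to W\to0\]
with the $P_i$ finitely generated and free. Let $w$ be an integer with $W_{<w}=0$. The kernel of $R/\n^{[q]}R\to P_1/\n^{[q]}P_1$ is $\Tor_r^A(W,A/\n^{[q]})$. The Koszul complex on $l_1^q,\dots,l_d^q$ shows that this module vanishes in degrees $<rq+w$.

Let $x\in R_j$ with $j<r$ and $\theta(x)=0$. Applying Frobenius gives $[x^q/(l_1^q\cdots l_d^q)]=0$ in $H^d_\n(R)$, and hence in $H^d_\n(P_1)$. As $P_1$ is free, this means that $x^q\in\n^{[q]}P_1$. For $q\gg0$ we have $jq<rq+w$, so $x^q\in\n^{[q]}R$. Thus $x\in(\n R)^F$, and so $x\in\n R$. Now apply Lemma \ref{criterion}.
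\end{proof}

\section{Applications and examples}\label{apps}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{mult}]
The $h$-vector, the regularity, $(S_r)$ and Cohen-Macaulayness are unaffected by field extension. So we may assume that $R$ satisfies $(FS_r)$, by Proposition \ref{split0} or \ref{splitp}. Theorem \ref{numerical} now gives Theorem \ref{main}. If $R$ is not Cohen-Macaulay, then
\[e(R)=h_0+\dots+h_{r-1}+c_r\ge(1+2+\dots+r)+r=r(r+3)/2.\qedhere\]
\end{proof}

For Stanley-Reisner rings, \cite{GPSY} extends $c_r\ge0$ to the inequalities below, for $0\le i\le r$. We obtain those with $i<r$ under the weaker hypothesis (1).

\begin{corollary}
In case \textup{(1)} of Theorem \ref{main} we have $\sum_{j\ge r}\binom{j-r+i}{i}h_j\ge0$ for $0\le i<r$.
\end{corollary}

\begin{proof}
We may assume $d>r$. Put $t=i+1$. By Lemma \ref{local}, the modules $0:_{Q_u}l_u$ vanish in degrees $<r$. So the Hilbert series of $Q_t$ differs from $\sum h_jz^j/(1-z)^t$ by a polynomial divisible by $z^{r+1}$. In degree $r-t$, the Hilbert function of $Q_t$ minus its Hilbert polynomial is therefore
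\[-\sum_{j>r-t}\binom{r-j-1}{t-1}h_j=(-1)^t\sum_{j\ge r}\binom{j-r+i}{i}h_j.\]
By the Grothendieck-Serre formula and Lemma \ref{local}, this difference also equals $(-1)^t\dim H^t_\m(Q_t)_{r-t}$.
\end{proof}

We turn to Theorem \ref{sharp}. From now on $\kk$ is algebraically closed. The following standard example, Alexander dual to a cycle, attains all the bounds of Theorem \ref{main} and Corollary \ref{mult} at once.

\begin{eg}\label{cycle}
In $S=\kk[z_i:i\in\mathbb Z/(r+3)]$, let $J$ be generated by the monomials $\prod_{j\ne i,i+1}z_j$. Its minimal primes are the $(z_a,z_b)$ with $a,b$ distinct and not adjacent. The $(r+3)$-gon supports its minimal resolution
\[0\to S(-r-3)\to S(-r-2)^{r+3}\to S(-r-1)^{r+3}\to J\to0,\]
in which the leftmost map has entries $\pm z_i$. So $\Ext^3_S(S/J,S)$ has length one. Hence $S/J$ has dimension $r+1$, is $(S_r)$, and is not Cohen-Macaulay. Its regularity is $r$ and its $h$-vector is $(1,2,\dots,r+1,-1)$.
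\end{eg}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $c=h_1$, and let $L\subset\kk[x_1,\dots,x_c]$ be the lex ideal whose quotient has Hilbert function $(h_0,\dots,h_r,0,\dots)$. By Theorem \ref{classical}, $h_i\ge i+1$ for $i\le r$. So $L$ contains no monomial of degree $\le r$ in $x_{c-1},x_c$. Let $P$, $Z$ and $J'$ be the polarizations of $L$, $(x_1,\dots,x_{c-2})$ and $(x_{c-1},x_c)^{r+1}$. Then $P+Z=J'+Z$, and both $P$ and $J'+Z$ are Cohen-Macaulay ideals of height $c$.

Take the ideal $J$ of Example \ref{cycle} in new variables, and let $S$ be the polynomial ring in all the variables. Choose minimal monomial generators $u\in J'$ and $v\in J$, and put
\[J''=vJ'+uJ=J'\cap J\cap(u,v).\]
This ideal is squarefree and unmixed of height two. Up to a shift, $J''/uJ\cong J'/(u)$, which has projective dimension at most one. Hence $\Ext^i_S(J'',S)\cong\Ext^i_S(J,S)$ up to a shift for $i\ge2$. By \eqref{dimext}, $S/J''$ is $(S_r)$ and not Cohen-Macaulay, and so is $S/(J''+Z)$.

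Let $I=P\cap(J''+Z)$. The module $(J''+Z)/I\cong(J'+Z)/P$ is zero or Cohen-Macaulay of codimension $c$. Therefore $S/I$ is $(S_r)$. The sequence
\[0\to S/I\to S/P\oplus S/(J''+Z)\to S/(J'+Z)\to0\]
shows that $S/I$ is not Cohen-Macaulay. Since $J'$ and $J''$ vanish in degrees $\le r$, it also shows that the $h$-vectors of $S/I$ and $S/P$ agree through degree $r$.
\end{proof}

All the remaining examples have the same local cohomology. For $r<d$, we call a $d$-dimensional standard graded algebra $R$ \emph{$r$-deficient} if
\[H^i_\m(R)=0\ \text{ for }i<d-1,\qquad H^{d-1}_\m(R)\cong\kk(d-r),\qquad H^d_\m(R)_{\ge r-d}=0.\]

\begin{lemma}\label{deficient}
An $r$-deficient algebra is $(S_{d-1})$, is not Cohen-Macaulay, and has $\reg R=r-1$ and $h_r=-1$.
\end{lemma}

\begin{proof}
The ring has depth $d-1$ and is Cohen-Macaulay on the punctured spectrum. Its regularity is read off from the definition. Expanded in powers of $z^{-1}$, its Hilbert series is the alternating sum of those of the $H^i_\m(R)$, so the leading term is $(-1)^{d-1}z^{r-d}$. Multiplying by $(1-z)^d$ gives the leading term $-z^r$.
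\end{proof}

We build such rings as Segre products. Let $B=\bigoplus B_{m,w}$ be standard graded by the \emph{degree} $m$, with a second grading by the \emph{weight} $w$ that is positive on $B_1$. Let $C=\bigoplus_{w\ge0}C_w$ be a finitely generated graded algebra with $C_0=\kk$. Grade $B\#C=\bigoplus B_{m,w}\otimes C_w$ by $m$, and use the same notation for modules. If $B$ and $C$ have depth at least two, the K\"unneth formula of \cite[Theorem 4.1.5]{GW} reads
\begin{equation}\label{kunneth}
H^q(B\#C)\cong\bigl(H^q(B)\#C\bigr)\oplus\bigl(B\#H^q(C)\bigr)\oplus\bigoplus_{a+b=q+1}H^a(B)\#H^b(C).
\end{equation}
Here $H^q$ denotes local cohomology at the irrelevant ideal. The isomorphism comes from \v Cech complexes and preserves $m$.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Put $u=d-r+1\ge2$ and
\[B=\kk[x_1,\dots,x_u,y_1,\dots,y_{r-1}]/(f),\]
with all variables of degree one and the $x_i$ of weight one. For $r\ge4$, give the $y_i$ weight $u$, and let $f(y)$ be a form of degree $r$ defining a smooth hypersurface in $\PP^{r-2}$. For $r=3$, give $y_1,y_2$ the weights $2u-1,3u-2$, and let $f=y_1^3-x_1y_2^2$.

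In both cases $B$ is a domain of dimension $d-1$ that is regular in codimension $r-3$. The weight of $f$ is the sum of the weights of the variables. So the socle of $H^{d-1}(B)$ has degree $r-d$ and weight $0$, and all other bihomogeneous components have smaller degree and negative weight.

Let $C=\kk[s,t]$ with its standard grading. The domain $R=B\#C$ is standard graded, and $\Proj R$ is a Zariski locally trivial bundle over $\PP^1$ with fibre $\Proj B$. By \eqref{kunneth}, the only nonzero local cohomology modules of $R$ are
\[H^{d-1}(B)\#C=\kk(d-r)\qquad\text{and}\qquad H^{d-1}(B)\#H^2(C),\]
and the second lives in degrees $<r-d$. So $R$ is $r$-deficient.
\end{proof}

\section{Further results and open questions}\label{further}

We first prove Theorem \ref{sharp}(c). Suppose that $R$ is $r$-deficient of dimension $r+1$. By \eqref{kunneth}, its Segre product with the coordinate ring of a smooth conic is $(r+1)$-deficient of dimension $r+2$. This operation replaces $X$ by $X\times\PP^1$. By Lemma \ref{deficient}, one example in each characteristic therefore suffices. These are given by the next two propositions.

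For $p=2$ we use the polarized fivefold $(X,L)$ of Totaro \cite[Theorem 3.1]{To}, who showed that $\chi(\omega_X\otimes L)=-1$ and $H^1(\omega_X\otimes L)\ne0$. What we add is the cohomology of the other powers of $L$, and projective normality.

\begin{proposition}
If $\chara\kk=2$, there is a $5$-deficient domain $R$ of dimension $6$ with $\Proj R$ smooth.
\end{proposition}

\begin{proof}
Let $0\to\mathcal S\to\O^4\to\mathcal Q\to0$ be the tautological sequence on $G=\mathrm{Gr}(2,4)$. Write $U^{(2)}$ for the Frobenius pullback of a bundle $U$. Let $X\subset G\times\PP^3$ be the $\PP^1$-bundle of lines in $\mathcal S^{(2)}\subset\O^4$. It is the zero scheme of a regular section of $\mathcal Q^{(2)}\boxtimes\O(1)$, so $\omega_X=\O_X(-2,-2)$. Put $L=\O_X(1,3)$ and $R=\bigoplus_{m\ge0}H^0(X,L^m)$.

For $U=\mathcal Q$ or $\mathcal S^*$, the map $uv\mapsto u\wedge v$ gives an exact sequence
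\[0\to U^{(2)}\to\Sym^2U\to\O_G(1)\to0.\]
Its twist by $\O_G(a)$ is surjective on global sections for $a\ge0$. The bundle $(\Sym^2U)(a)$ is the direct image of a line bundle on the flag variety $\PP(U)$. This flag variety is also a $\PP^2$-bundle over $\PP^3$, and the line bundle has degree $a$ on its fibres. So $(\Sym^2U)(a)$ has no cohomology for $a=-1,-2$. It has no higher cohomology for $a\ge0$, by Kempf vanishing. Consequently $H^0(U^{(2)}(-1))=0$, and for $a\ge-2$ and $i\ge1$,
\begin{equation}\label{frob}
H^i(U^{(2)}(a))=0,\quad\text{except that }H^1(U^{(2)}(-1))=\kk.
\end{equation}

Now consider the Koszul resolution
\[0\to\O(a-2,b-2)\to\mathcal Q^{(2)}(a-2)\boxtimes\O(b-1)\to\O(a,b)\to\O_X(a,b)\to0.\]
For $a,b\ge0$ it shows, with \eqref{frob}, that $\O_X(a,b)$ has no higher cohomology. If moreover $a\ne1$, it shows that all sections of $\O_X(a,b)$ come from $G\times\PP^3$. Thus $R_m$ is spanned by products of $m$ sections of $\O(1,3)$ for $m\ge2$, and $R$ is standard graded.

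By Serre duality, $H^i(L^{-m})$ is dual to $H^{5-i}(\O_X(m-2,3m-2))$. For $m\ge2$ this vanishes when $i<5$. For $m=1$ it equals $H^{5-i}(G,(\mathcal S^*)^{(2)}(-1))$, which is $\kk$ for $i=4$ and zero otherwise. So $R$ is $5$-deficient.
\end{proof}

For odd $p$ we take a quotient by a $p$-nilpotent derivation. The derivation is the one studied by Khovanov and Qi \cite{KQ}, and the freeness statement in Step 1 is essentially \cite[Lemma 3.2]{EQ}.

\begin{proposition}
If $\chara\kk=p\ge3$, then for some $r$ there is an $r$-deficient domain $R$ of dimension $r+1$ with $\Proj R$ strongly $F$-regular.
\end{proposition}

\begin{proof}
Put $M=(p^2)!$. For an integer $\lambda$, set $\nu=\lambda(p-1)$ and $\delta=(\nu-2)p/2$. Since $p\ge3$, we can choose $\lambda$ so large that
\begin{equation}\label{large}
\delta-M\ge\nu+p^3+p^2M.
\end{equation}

\emph{Step 1: the ring $C$.} Let $D=\sum y_i^2\,\partial/\partial y_i$ act on $\kk[y_1,\dots,y_\nu]$. It has degree one and $D^p=0$. In one variable, $y\kk[y]$ is free over $\Lambda=\kk[D]/(D^p)$, on the monomials $y^{ap+1}$. The tensor product of a free $\Lambda$-module with any $\Lambda$-module is free. Hence $\kk[y_1,\dots,y_\nu]_+$ is free over $\Lambda$.

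Divide the variables into $\lambda$ blocks of size $p-1$, and let $T$ be the ring of polynomials symmetric in each block. The symmetry group has order prime to $p$, so $T_+$ is a direct summand of a free $\Lambda$-module, and is free. Let $x_{ij}$ be the $j$-th power sum of the $i$-th block. Then $T$ is the polynomial ring on the $x_{ij}$ with $1\le j\le p-1$, and
\[Dx_{ij}=jx_{i,j+1},\qquad x_{ip}=x_{i1}^p.\]
The degrees of the variables of $T$ add up to $\nu p/2$.

Let $C$ and $C'$ be the kernels of $D$ and $D^{p-1}$ on $T$. Then $T$ is finite over the ring $C$. Freeness gives exact sequences of $C$-modules
\[0\to C\to T\xrightarrow{D}C'_+(1)\to0,\qquad0\to C'\to T\xrightarrow{D^{p-1}}C_+(p-1)\to0.\]
For homogeneous $0\ne c\in C_+$, write $c=D^{p-1}f$. Then $g=D^{p-2}(f)/c$ satisfies $Dg=1$, so $T_c$ is free over $C_c$ with basis $1,g,\dots,g^{p-1}$. Hence $C_c$ is regular.

\emph{Step 2: local cohomology of $C$.} Both $C$ and $C'$ have depth at least two. So $H^1(C_+)=H^1(C'_+)=\kk$, while $H^i(C_+)=H^i(C)$ and $H^i(C'_+)=H^i(C')$ for $i\ge2$. Since $T$ is Cohen-Macaulay, for $2\le i<\nu$ we have
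\[H^i(C)\cong H^{i-1}(C'_+)(1),\qquad H^i(C')\cong H^{i-1}(C_+)(p-1).\]
By induction, in this range
\[H^{2a}(C)\cong\kk\bigl((a-1)p+1\bigr),\qquad H^{2a+1}(C)\cong H^{2a+1}(C')\cong\kk(ap).\]
As $\nu$ is even, $H^{\nu-1}(C)\cong\kk(\delta)$, and the lower modules live in degrees strictly between $-\delta$ and $0$. The exact sequence $H^{\nu-1}(C')(1)\to H^\nu(C)\to H^\nu(T)$ shows that $H^\nu(C)$ lives in degrees $<-\delta$.

\emph{Step 3: we have $C_{w+w'}=C_wC_{w'}$ whenever $w\ge0$ is divisible by $M$ and $w'\ge\delta-M$.} Let $P\subseteq C$ be the subalgebra generated by the $x_{i1}^p$ and by all elements $D^{p-1}(u_1\cdots u_{p-1})$, where $u_1,\dots,u_{p-1}$ are variables of $T$ of one common degree $j\le p-2$, repetitions allowed. These generators have degree at most $p^2$.

Expand such an element by the Leibniz rule, modulo the $D$-stable ideal generated by the $x_{i1}^p$. One term is $(p-1)!\,Du_1\cdots Du_{p-1}$. Every other nonzero term is a multiple of a product of $p-1$ variables whose degrees have the same sum and a larger sum of squares. So, modulo $P_+T$, a monomial with $p-1$ factors of a common degree at least two can be rewritten in terms of monomials with a larger sum of squares. In a fixed degree this process terminates. Thus $T/P_+T$ is spanned by monomials with at most $p-2$ factors of each degree $\ge2$, and with all exponents of the $x_{i1}$ less than $p$. It follows that $C=\kk+D^{p-1}(T)$ is generated over $P$ in degrees at most $\nu+p^3$.

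By \eqref{large}, $C_{w+w'}$ is spanned by products $g\mu$, where $g\in C$ and $\mu$ is a monomial of degree at least $w+p^2M$ in the generators of $P$. In a monomial of degree at least $p^2M$, the generators of some fixed degree contribute at least $M$. That degree divides $M$, so the monomial has a factor of degree exactly $M$. Repeating this, $\mu$ has a factor of degree $w$, which proves the claim.

\emph{Step 4: the ring $R$.} Let $\beta=\lfloor\delta/M\rfloor$. Give variables $z_1,\dots,z_M$ weights in $\{\beta,\beta+1\}$ adding up to $\delta$. Let $B$ be the $M$-th Veronese subring of $\kk[z_1,\dots,z_M]$, with its standard degree and the induced weight. Put $R=B\#C$.

A monomial of $B_m$ with $m\ge2$ has $M$ factors $z_i$ of equal weight. It is therefore the product of a monomial in $B_1$ of weight divisible by $M$ and a monomial of weight at least $M\beta\ge\delta-M$. By Step 3, $R$ is a standard graded domain.

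The ring $B$ is Cohen-Macaulay. The module $H^M(B)$ has the basis element $(z_1\cdots z_M)^{-1}$, of degree $-1$ and weight $-\delta$. All its other monomials have degree $\le-2$ and weight $<-\delta$. By Step 2 and \eqref{kunneth}, the only nonzero local cohomology modules of $R$ are
\[H^M(B)\#H^{\nu-1}(C)=\kk(1)\qquad\text{and}\qquad H^M(B)\#H^\nu(C),\]
and the second lives in degrees $\le-2$. So $R$ is $r$-deficient of dimension $r+1$, with $r=M+\nu-2$.

Finally, $\Proj R$ is covered by the spectra of the rings $(R_{bc})_0$, where $b\in B_+$ is a monomial and $c\in C_+$ has the same weight. Each of these is a direct summand of the regular ring $\kk[z_1,\dots,z_M]_b\otimes C_c$. It is therefore strongly $F$-regular \cite[Theorem 3.1]{HH}.
\end{proof}

This completes the proof of Theorem \ref{sharp}. The rings just constructed are not $F$-injective at the vertex. For rings that are, one conclusion of Theorem \ref{main} holds with no further assumption.

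\begin{proposition}
If $R$ is $F$-injective, $(S_r)$ and not Cohen-Macaulay, then $\reg R\ge r$.
\end{proposition}

\begin{proof}
Choose $i<d$ with $H^i_\m(R)\ne0$, and let $K$ be the graded dual of this module. Take $0\ne\eta\in H^i_\m(R)$ of maximal degree $a$, so that $\m\eta=0$. For $q=p^e$, the $e$-th Frobenius image of $\eta$ is nonzero, has degree $aq$, and is killed by $\m^{[q]}$. Hence $(K/\m^{[q]}K)_{-aq}\ne0$.

After extending $\kk$, the module $K$ is finite over a polynomial ring in $\dim K$ linear forms. So $K/\m^{[q]}K$ vanishes above degree $q\dim K+b$, for a constant $b$. Letting $q$ grow and using \eqref{dimext}, we get $-a\le\dim K\le i-r$. Thus $\reg R\ge i+a\ge r$.
\end{proof}

We have not been able to decide the following.

\begin{question}
Let $R$ be $(S_r)$ of characteristic $p>0$.
\begin{enumerate}[(a)]
\item Does the whole conclusion of Theorem \ref{main} hold if $R$ is $F$-injective?
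\item Can $h_r$ be negative with $\Proj R$ smooth when $p$ is odd, or when $r\in\{3,4\}$?
\end{enumerate}
\end{question}

By Proposition \ref{splitp}, part (a) would follow if some linear system of parameters generated an ideal that is Frobenius closed in degrees less than $r$.

\end{document}
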